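\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{claim}[theorem]{\bf Claim}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{A short proof of the threshold for collapsibility\\ in random complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A random complex in $X_d(n,\frac cn)$ is asymptotically almost surely not collapsible once $c$ exceeds an explicit constant $c_d$. This theorem is due to Aronshtam and Linial, with a corrected proof by Linial and Peled. We give a short self-contained proof, which also yields the sharp lower bound on the size of the core. It consists of two estimates on a single recursion, and uses no probabilistic tool beyond the inequalities of Markov and Hoeffding.
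\end{abstract}
Keywords: Random simplicial complex, collapsibility, core, threshold.

\section{A gentle introduction}\label{intro}

A complex $X$ in the Linial--Meshulam model $X_d(n,p)$ \cite{LM} has vertex set $\{1,\dots,n\}$. It contains every face of dimension below $d$, and the $d$-faces are present independently, each with probability $p$. If a $(d-1)$-face lies in just one $d$-face, an {\em elementary collapse} deletes the two of them, and $X$ is {\em collapsible} if some sequence of such moves leaves no $d$-face. A {\em core} is a set $C$ of $d$-faces such that no $(d-1)$-face lies in exactly one member of $C$. A complex with a nonempty core is not collapsible, since no member of the core can be the first to be deleted. For $d=1$ a nonempty core exists just when the graph has a cycle, so the question of when one appears extends a classical question about $G(n,p)$.

Following earlier work on the case $d=2$ \cite{CCFK}, Aronshtam, Linial, {\L}uczak and Meshulam \cite{ALLM} identified the constant
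\[
c_d=\inf_{x>0}\frac{x}{(1-e^{-x})^d}.
\]
They proved that for $c<c_d$, asymptotically almost surely (a.a.s.), a complex in $X_d(n,\frac cn)$ is collapsible or contains the boundary of a $(d+1)$-simplex. Our subject is the other side of the threshold.

\begin{theorem}\label{main}
Fix $d\ge1$ and $c>c_d$. Then $X\in X_d(n,\frac cn)$ is a.a.s.\ not collapsible. Moreover, let $\lambda$ be the largest solution of $x=c(1-e^{-x})^d$. For every fixed $\eta>0$, a.a.s.\ $X$ has a core whose members cover at least
\[
\bigl(1-(1+\lambda)e^{-\lambda}-\eta\bigr)\binom nd
\]
of the $(d-1)$-faces.
\end{theorem}

The first assertion is the main theorem of Aronshtam and Linial \cite{AL}, who follow the collapsing process in the manner of Molloy \cite{Molloy}. Linial and Peled \cite{LP} reported an error in that paper and gave a different proof. They also obtained the second assertion and showed that its constant is best possible. Their proof adapts Riordan's work on $k$-cores \cite{Riordan}. It builds a property of robustly branching trees, of depth between $\log\log n$ and $\log n$, and transfers it from a branching process to the complex. The proof below needs no branching process, no robust trees and no treatment of short cycles, and it does not follow the collapsing process.

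Several of its ingredients are borrowed. From Riordan we take the plan of finding a property that a.a.s.\ reproduces itself at all faces at once, so that its witnesses form a core. The recursion for the function $f$ below goes back to \cite{ALLM}. The inequality $f'(\lambda)<1$ is what drives the argument of \cite{AL}, and stable fixed points play the same role in the analysis of Warning Propagation \cite{CLR}. Running a recursion along self-avoiding paths, until it forgets its initial condition, is familiar from the work of Weitz \cite{Weitz}. What is new here, to our knowledge, is the use of paths that avoid whole blocks of vertices. This makes the required independence exact, to a depth that is a power of $n$.

Here is the motivation. Put $p=\frac cn$ and write $\tau v$ for $\tau\cup\{v\}$. For a $(d-1)$-face $\tau$ and a vertex $v\notin\tau$, let $S(\tau,v)$ be the set of the $d$ {\em side faces} of $\tau v$, namely its $(d-1)$-subfaces other than $\tau$. The $d$-face $\tau v$ can protect $\tau$ from collapse only if its side faces are protected in turn. If each $(d-1)$-face has on average $x$ protecting $d$-faces, and these behave independently, then one more step of this recursion replaces $x$ by
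\[
f(x)=c(1-e^{-x})^d .
\]
Near $\lambda$ the map $f$ is a contraction, so the chance that step $t$ changes anything at a given face should decay exponentially in $t$. Eventually nothing should change anywhere. The obstacle is that this may take a large multiple of $\log n$ steps, and at that depth the neighborhood of a face is far from being a tree.

We therefore restrict the recursion. Set
\[
m=\lfloor n^{1/3}\rfloor,\qquad L=\lfloor n^{1/4}\rfloor,
\]
and split the vertices into $m$ {\em blocks} whose sizes differ by at most one. A {\em pool} is a union of blocks. For a pool $W$ and $v\in W$, let $W^v$ be $W$ with the block of $v$ removed. For a $(d-1)$-face $\tau$ disjoint from $W$, put
\[
N(\tau,W)=\{v\in W:\tau v\in X\}.
\]
We define sets $G_t(\tau,W)\subseteq W$ by induction on $t$. Say that $\tau$ is {\em $t$-anchored in $W$} if $N(\tau,W)$ meets $G_t(\tau,W)$, and let
\begin{align*}
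G_0(\tau,W)&=\{v\in W: v\le \lambda/p\},\\
G_{t+1}(\tau,W)&=\{v\in W:\text{ every }\tau'\in S(\tau,v)\text{ is $t$-anchored in }W^v\}.
\end{align*}
This makes sense because the side faces of $\tau v$ are disjoint from $W^v$. Thus $G_t$ lists the vertices that would protect $\tau$ if they were joined to it, and no branch of the recursion draws twice from the same block. The choice of $G_0$ simply starts the recursion at its fixed point.

The proof has three steps. Lemma~\ref{size} shows that $p|G_t|$ stays close to $\lambda$. Lemma~\ref{stop} deduces that $G_L\subseteq G_{L+1}$ at all faces simultaneously. This inclusion then lets us add $d$-faces greedily until we have a core.

\section{The details}

Throughout, $n$ is large, and all asymptotic estimates are uniform in $t$, $\tau$ and $W$. We begin by choosing some constants.

\begin{claim}\label{calc}
The number $\lambda$ lies in $(0,c)$, and $f'(\lambda)<1$.
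\end{claim}
\begin{proof}
The positive fixed points of $f$ are the solutions of $g(x)=c$, where $g(x)=x/(1-e^{-x})^d$. Since $c>c_d$, we have $g(x_0)<c$ for some $x_0>0$, while $g(x)>c$ for all $x\ge c$. So there is a largest solution $\lambda$, and $x_0<\lambda<c$. By the mean value theorem, some $\xi\in(x_0,\lambda)$ satisfies
\[
0<\frac{\xi g'(\xi)}{g(\xi)}=1-\frac{d\xi}{e^\xi-1}.
\]
As $x/(e^x-1)$ is decreasing, $f'(\lambda)=d\lambda/(e^\lambda-1)<1$.
\end{proof}

Note that $f'(\lambda)=cd\,e^{-\lambda}(1-e^{-\lambda})^{d-1}$. By the claim, for any $0<a<\lambda<b$ close enough to $\lambda$ there are $\epsilon>0$ and $\rho<1$ with
\begin{equation}\label{const}
f(a)-c\epsilon>a,\qquad f(b)+c\epsilon<b,\qquad cd\,e^{-a}(1-e^{-b})^{d-1}<\rho .
\end{equation}
Fix such constants, taking $a$ so close to $\lambda$ that $(1+a)e^{-a}<(1+\lambda)e^{-\lambda}+\eta/2$. We will use the estimate
\begin{equation}\label{hit}
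1-e^{-a}\le 1-(1-p)^k\le 1-e^{-b}+o(1)\qquad\text{whenever }a\le pk\le b .
\end{equation}

Let $\cF_W$ record which of the $d$-faces with {\em at least two} vertices in $W$ belong to $X$. All the independence that we need is contained in the next claim.

\begin{claim}\label{indep}
Let $W$ be a pool, and let $\tau$ range over the $(d-1)$-faces disjoint from $W$.
\begin{enumerate}
\item[(i)] If $W'\subseteq W$ is a pool, then $G_t(\tau,W')\subseteq G_t(\tau,W)$. Hence a face $\tau$ that is $t$-anchored in $W'$ is $t$-anchored in $W$.
\item[(ii)] All the sets $G_t(\tau,W)$ are determined by $\cF_W$. Given $\cF_W$, the sets $N(\tau,W)$ are independent, and each contains every vertex of $W$ independently with probability $p$.
\end{enumerate}
\end{claim}
\begin{proof}
Part (i) is immediate by induction on $t$. For (ii), the sets $G_0$ are not random. Whether $v\in G_{t+1}(\tau,W)$ is decided by the sets $G_t(\tau',W^v)$ and $N(\tau',W^v)$ with $\tau'\in S(\tau,v)$. By induction the former are determined by $\cF_{W^v}$, which is part of $\cF_W$. The latter depend only on $d$-faces that contain both $v$ and a vertex of $W^v$, so they too are determined by $\cF_W$. Finally, the $d$-faces $\tau v$ with $v\in W$ are distinct for distinct pairs $(\tau,v)$, and each has only one vertex in $W$.
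\end{proof}

We also need Hoeffding's inequality \cite{Hoeffding}.

\begin{theorem}\label{hoeff}
If $Z$ is a sum of $k$ independent $\{0,1\}$-valued random variables and $s>0$, then $\Pr[\,|Z-\E Z|>sk\,]\le 2e^{-2s^2k}$.
\end{theorem}

Call a triple $(t,\tau,W)$ {\em admissible} if the pool $W$ is disjoint from $\tau$ and omits at most $2L-t$ blocks. If $(t+1,\tau,W)$ is admissible, then so is $(t,\tau,W)$, and so is $(t,\tau',W^v)$ for all $v\in W$ and $\tau'\in S(\tau,v)$. Let $\cE$ be the event that
\begin{equation}\label{range}
a\le p\,|G_t(\tau,W)|\le b\qquad\text{for every admissible }(t,\tau,W).
\end{equation}

\begin{lemma}\label{size}
$\Pr(\cE)\ge 1-e^{-\sqrt n}$.
\end{lemma}
\begin{proof}
Fix an admissible triple $(t+1,\tau,W)$ and a block $U\subseteq W$, and condition on $\cF_{W\setminus U}$. For $v\in U$ we have $W^v=W\setminus U$, and the families $S(\tau,v)$ are pairwise disjoint. By Claim~\ref{indep}(ii), the events $v\in G_{t+1}(\tau,W)$ for $v\in U$ are therefore independent, with probabilities
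\[
\pi_v=\prod_{\tau'\in S(\tau,v)}\Bigl(1-(1-p)^{|G_t(\tau',W^v)|}\Bigr).
\]
By Theorem~\ref{hoeff}, the inequality
\begin{equation}\label{block}
\Bigl|\,|G_{t+1}(\tau,W)\cap U|-\sum_{v\in U}\pi_v\Bigr|\le\epsilon|U|
\end{equation}
fails with probability at most $2e^{-2\epsilon^2|U|}=e^{-\Omega(n^{2/3})}$. There are at most $2L\cdot n^d\cdot 2^m\cdot m=e^{O(n^{1/3})}$ choices of $t,\tau,W,U$. So with probability at least $1-e^{-\sqrt n}$, inequality (\ref{block}) holds for all of them.

Assuming this, we verify (\ref{range}) by induction on $t$. A pool in an admissible triple misses at most $2L\lceil n/m\rceil=o(n)$ vertices. Hence $p|W|=c-o(1)$ and $p|G_0(\tau,W)|=\lambda-o(1)$, which settles $t=0$. Now let $(t+1,\tau,W)$ be admissible. By the induction hypothesis and (\ref{hit}), every $\pi_v$ lies between $f(a)/c$ and $f(b)/c+o(1)$. Summing (\ref{block}) over the blocks of $W$ gives
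\[
f(a)-c\epsilon-o(1)\le p\,|G_{t+1}(\tau,W)|\le f(b)+c\epsilon+o(1),
\]
and (\ref{const}) completes the induction.
\end{proof}

\begin{lemma}\label{stop}
A.a.s., $G_L(\tau,W)\subseteq G_{L+1}(\tau,W)$ for every $(d-1)$-face $\tau$ and every pool $W$ that is disjoint from $\tau$ and omits at most $d+1$ blocks.
\end{lemma}
\begin{proof}
Write $D_t(\tau,W)=G_t(\tau,W)\setminus G_{t+1}(\tau,W)$. For $t\le L$, let $\delta_t$ be the maximum of $\E|D_t(\tau,W)|$ over all $\tau,W$ such that $(t+1,\tau,W)$ is admissible. We show that
\begin{equation}\label{contract}
\delta_{t+1}\le\rho\,\delta_t+ne^{-\sqrt n}\qquad(0\le t<L).
\end{equation}

Fix an admissible triple $(t+2,\tau,W)$ and a vertex $v\in W$, and condition on $\cF_{W^v}$. If $v\in D_{t+1}(\tau,W)$, then all side faces of $\tau v$ are $t$-anchored in $W^v$, but one of them, say $\tau'$, is not $(t+1)$-anchored there. That is:
\begin{itemize}
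\item $N(\tau',W^v)$ misses $G_{t+1}(\tau',W^v)$;
\item $N(\tau',W^v)$ meets $D_t(\tau',W^v)$;
\item $N(\tau'',W^v)$ meets $G_t(\tau'',W^v)$ for each of the $d-1$ other side faces $\tau''$.
\end{itemize}
For a given $\tau'$ these events are independent, by Claim~\ref{indep}(ii) and because the first two concern disjoint sets of vertices. If the sets $G_t$ and $G_{t+1}$ that appear here have sizes in $[a/p,b/p]$, then (\ref{hit}) and (\ref{const}) bound the probability that all the events occur by
\[
e^{-a}\cdot p\,|D_t(\tau',W^v)|\cdot\bigl(1-e^{-b}+o(1)\bigr)^{d-1}\le\frac{\rho}{dn}\,|D_t(\tau',W^v)| .
\]
The sizes can be out of this range only when $\cE$ fails. So in all cases
\[
\Pr\bigl[v\in D_{t+1}(\tau,W)\mid\cF_{W^v}\bigr]\le\frac{\rho}{dn}\sum_{\tau'\in S(\tau,v)}|D_t(\tau',W^v)|+\mathbf 1_{\overline{\cE}} .
\]
By Lemma~\ref{size}, the right side has expectation at most $\rho\delta_t/n+e^{-\sqrt n}$. Summing over $v\in W$ proves (\ref{contract}).

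Since $\delta_0\le n$, we obtain $\delta_L\le n\rho^L+ne^{-\sqrt n}/(1-\rho)=e^{-\Omega(n^{1/4})}$. The lemma concerns only polynomially many pairs $(\tau,W)$, and $(L+1,\tau,W)$ is admissible for each of them. By Markov's inequality, a.a.s.\ all the corresponding sets $D_L(\tau,W)$ are empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume that the conclusion of Lemma~\ref{stop} holds. For any face $\sigma$, let $W_\sigma$ be the union of the blocks disjoint from $\sigma$. Say that a $(d-1)$-subface of a $d$-face $\sigma$ is {\em secure in $\sigma$} if it is $L$-anchored in $W_\sigma$. If a pool $W$ is disjoint from $\tau$ and $v\in W$, then $W^v\subseteq W_{\tau v}$. So Claim~\ref{indep}(i) gives
\begin{equation}\label{secure}
v\in G_{L+1}(\tau,W)\ \Longrightarrow\ \text{every face in $S(\tau,v)$ is secure in $\tau v$.}
\end{equation}
Call a set $C$ of $d$-faces of $X$ {\em extendable} if every $(d-1)$-face that lies in exactly one member of $C$ is secure in that member.

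Every maximal extendable set $C$ is a core. Indeed, suppose that $\tau$ lies in exactly one member $\sigma$ of $C$. As $\tau$ is secure in $\sigma$, there is a vertex
\[
v\in G_L(\tau,W_\sigma)\subseteq G_{L+1}(\tau,W_\sigma)
\]
with $\tau v\in X$. Since $v\notin\sigma$, we have $\tau v\ne\sigma$ and hence $\tau v\notin C$. Add $\tau v$ to $C$. Now $\tau$ lies in two members, and by (\ref{secure}) the other $(d-1)$-subfaces of $\tau v$ are secure in it. The larger set is thus extendable, contrary to maximality.

It remains to find a large extendable set. Call a $(d-1)$-face $\tau$ {\em firm} if $N(\tau,W_\tau)\cap G_{L+1}(\tau,W_\tau)$ has at least two vertices. Let $C_0$ consist of all $\tau v$ with $\tau$ firm and $v$ in this intersection. Each firm face lies in at least two members of $C_0$, so $C_0$ is extendable by (\ref{secure}). A maximal extendable set containing $C_0$ is then a core that covers every firm face.

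To count the firm faces, sort all the $(d-1)$-faces $\tau$ into at most $2^m$ classes according to the pool $W=W_\tau$. Each class has $\Omega(n^{2/3})$ members, because a vertex of $\tau$ can be exchanged for any unused vertex of its block. Given $\cF_W$, the members of the class of $W$ are firm independently, by Claim~\ref{indep}(ii). By Theorem~\ref{hoeff} and a union bound, a.a.s.\ the fraction of firm faces in every class is within $\eta/4$ of its conditional expectation. On $\cE$, which holds a.a.s., each of these conditional expectations is at least
\[
\Pr\bigl[\mathrm{Bin}(\lceil a/p\rceil,p)\ge2\bigr]=1-(1+a)e^{-a}+o(1).
\]
By the choice of $a$, a.a.s.\ at least $\bigl(1-(1+\lambda)e^{-\lambda}-\eta\bigr)\binom nd$ faces are firm. This is the second assertion of the theorem. Since $\lambda>0$, the bound is positive for small $\eta$. So a.a.s.\ $X$ has a nonempty core, and it is not collapsible.
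\end{proof}

\end{document}
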